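# Complete Devil's Staircase in Josephson Junction Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how vortices enter a Josephson junction ladder without charging effects, keeping the full cosine coupling. For transverse coupling $J_t\ge1$, which includes the isotropic ladder, the ground state vortex density is a nondecreasing, complete devil's staircase in the flux $f$, and the incommensurate fluxes have Hausdorff dimension zero. Every rational density has a step for all $J_t>2/3$ and for all but countably many smaller $J_t$, so there is no over-complete regime. For every $J_t$, the phase of the second eigenvalue of the transfer matrix converges uniformly to the vortex density as $T\to0$. At small $T>0$ this phase has no exact plateau other than $0$ and $1/2$.

---

A ladder of Josephson junctions in a magnetic field is the smallest array in which the repulsion between vortices competes with their pinning by the lattice [1–4]. Its vortex density is expected to lock at rational values as the field is raised. In this paper we prove that it does, and we show how the locking appears in the transfer matrix.

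We use the variables of Denniston and Tang [2]. Let $\alpha_j\in(-\pi,\pi]$ be the phase difference across rung $j$, $n_j$ the vortex number of plaquette $j$, and $f$ the flux per plaquette in flux quanta. Energies are in units of the leg coupling $J$, and $J_t>0$ is the rung coupling. Introduce unwrapped phases with $x_j-x_{j-1}=\alpha_j-\alpha_{j-1}+2\pi n_j$, and put $u_j=(x_j-x_{j-1})/2-\pi f$. After minimizing over the mean phase difference along the two legs, we may take $|u_j|\le\pi/2$, and the energy is $\sum_jh(x_{j-1},x_j)$ with

$$h(x,y)=w(y-x)-J_t\cos y,\qquad w(t)=-2|\cos(t/2-\pi f)|.\tag{1}$$

The leg currents $s_j=\sin u_j$ obey

$$s_{j+1}-s_j=J_t\sin x_j.\tag{2}$$

At $K=J/k_BT$ the transfer matrix of Ref. [2] is, up to a constant and a similarity transformation,

$$P(x,y)=\Gamma(y-x-2\pi f)\,e^{KJ_t\cos y},\qquad \Gamma(t)=I_0(2K\cos(t/2)).\tag{3}$$

We order its eigenvalues $\lambda_0,\lambda_1,\dots$ by decreasing modulus and set $\Xi=|{\rm Arg}\,\lambda_1|/2\pi$. The ground state vortex density is denoted by $\Omega(f)$. By symmetry it suffices to treat $0\le f\le1/2$.

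Denniston and Tang computed $\Xi$ numerically and identified it with $\Omega$. They reported a staircase that becomes complete at $J_t\approx0.7$, later revised to $0.5$, and that loses its high order steps at larger $J_t$ [2]. Mazo, Falo and Floría [3] used Refs. [5,6] to reduce the ground state problem to a convex chain, and inferred a continuous staircase from Aubry's theory. That theory, however, gives a step only where the commensurate state is known to be pinned [7,8]. Giles and Kusmartsev [4] obtained a complete staircase after linearizing the currents. Recently Shi and Xue [9] proved Aubry's completeness conjecture for twist maps whose minimal configurations are assumed to be uniformly hyperbolic. Their parameter is a chemical potential coupled linearly to the density. The flux is not of this kind: it couples to the current, so even the monotonicity of $\Omega$ does not follow from convexity.

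In this Letter we prove three statements.

**(A)** If $J_t>2/3$, or if $J_t$ avoids a countable subset of $(0,2/3]$, then every rational in $[0,1/2]$ is the value of $\Omega$ on an interval of positive length.

**(B)** If $J_t\ge1$, then $\Omega$ is nondecreasing, and the set of $f$ with $\Omega(f)$ irrational has Hausdorff dimension zero.

**(C)** For every $J_t$ and all sufficiently large $K$, $\Xi$ is continuous in $f$ and has no plateau strictly between $0$ and $1/2$. Moreover $\sup_f|\Xi-\Omega|\to0$ as $K\to\infty$.

Below, $c$ and $C$ are positive constants that may change from line to line.

We begin with the reduction to a convex chain, which follows Refs. [3,5,6] but which we need in quantitative form. An effective potential [5] is a continuous $2\pi$-periodic solution of

$$v(x)+e=\min_y\,[h(x,y)+v(y)],\tag{4}$$

where $e$ is the least energy per plaquette. A solution exists, though it need not be unique. Like $w$, it is 1-Lipschitz and satisfies $v''\le1/2$ as a distribution.

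The minimum avoids the cusps of $w$, where $w'$ drops by 2. To see this, let $U''\le J_t+1/2$, let $y$ minimize $w(y-x)+U(y)$, and let $d$ be the distance from $y$ to the nearest cusp. A displacement $t$ toward the cusp changes this function by at most $(1+J_t)t^2/2-2\max(t-d,0)$. Taking $t=2/(1+J_t)$ gives $d\ge1/(1+J_t)$, that is,

$$|u|\le u_a=\frac\pi2-\frac1{2+2J_t}.\tag{5}$$

Fix $u_b\in(u_a,\pi/2)$, and call a bond *safe* if $|u|\le u_b$. Continue $w$ beyond the safe interval by its second order Taylor polynomials. The result $W$ is uniformly convex and $W\ge w$. Hence Eq. (4) also holds with $H(x,y)=W(y-x)-J_t\cos y$ in place of $h$.

Let $G(x)$ be the set of minimizers of $H(x,\cdot)+v$. If $x<x'$, $y\in G(x)$ and $y'\in G(x')$, then exchanging the partners shows that $y\le y'$. Stationarity gives $W'(y-x)-W'(y'-x')\le(J_t+1/2)(y'-y)$, and so

$$y'-y\ge c\,(x'-x).\tag{6}$$

Thus $G$ is injective and is single valued outside a countable set. All but countably many points therefore have a unique forward orbit.

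We use the following results of Aubry–Mather theory for $H$ [7,8]. A configuration is minimal if no change at finitely many sites lowers its energy.

- A minimal configuration has a density $\omega=\lim x_N/2\pi N$, which is continuous under pointwise limits. When $k\omega\ne l$, the difference $x_{j+k}-x_j-2\pi l$ has the sign of $k\omega-l$.
- Periodic minimal configurations exist for every rational $\omega$.
- For irrational $\omega$ the minimal configurations are totally ordered. The recurrent ones are $x_j=\varphi(\theta+j\omega\pm0)$, where $\varphi$ is strictly increasing and $\varphi(\theta+1)=\varphi(\theta)+2\pi$. Any other lies between such a pair and approaches it as $j\to\pm\infty$.
- The least mean energy $\beta_f(\omega)$ at density $\omega$ is attained on minimal configurations and is strictly convex in $\omega$.

It follows that $\Omega$ is the unique minimizer of $\beta_f$ and is continuous in $f$ and $J_t$. Every orbit of $G$ has mean energy $e$, and hence density $\Omega$. By a ground state we mean a minimal configuration of density $\Omega$, required to be periodic if $\Omega$ is rational. The defect

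$$D(x,y)=H(x,y)+v(y)-v(x)-e\ge0$$

has mean zero along a recurrent ground state, so it vanishes there. By minimality it also vanishes along the asymptotic ones. Thus every ground state is an orbit of $G$, for every $v$.

The symmetries of $H$ give $\Omega(-f)=-\Omega(f)$ and $\Omega(1-f)=1-\Omega(f)$. Also $0\le\Omega\le1/2$ for $0<f<1/2$. Indeed, put $\ell_j=x_j-x_{j-1}\in(-\pi,2\pi)$. Comparing a ground state with $-x$ shows that $\sin(\ell_j/2)$ and $\cos(\ell_j/2)$ have nonnegative means. The first fact excludes $\Omega<0$, for which all $\ell_j<0$. The second excludes $\Omega>1/2$, for which all $\ell_j+\ell_{j+1}>2\pi$.

Our basic estimate compares a ground state having $x_0=\alpha\in(0,\pi)$ with its mirror image $x'_j=2\pi-x_{-j}$. Put $d_j=x'_j-x_j$ and $r_j=s_j-s'_j$. Then $0<d_j<2\pi$ for $j\ge0$, and

$$d_0=2(\pi-\alpha),\qquad r_1=J_t\sin\alpha,\qquad r_j-r_{j+1}\le2J_t\sin(d_j/2).\tag{7}$$

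If $r_j>0$, then $2r_j\le d_{j-1}-d_j$. Hence $r_{j+1}\le\kappa d_j$ for all $j\ge0$ with $\kappa=1/2$. By Eq. (7), any such bound remains true after the replacement

$$\kappa\to\frac{J_t+\kappa}{1+2J_t+2\kappa}.\tag{8}$$

The iterates converge to the positive root of $2\kappa^2+2J_t\kappa=J_t$, for which $2\kappa<J_t$ when $J_t>2/3$. Since $J_t\sin\alpha\le2\kappa(\pi-\alpha)$, all ground states then avoid an interval of phases just below $\pi$. This is the ladder version of Mather's bound $4/3$ for the standard map [10].

We now prove (A). Suppose that $p/q$ has no step. By continuity, and by symmetry if $p/q$ is $0$ or $1/2$, some flux $f_*$ is a limit both of fluxes with $\Omega>p/q$ and of fluxes with $\Omega<p/q$. Let $Y$ be the closed set of values of $x_0$ in the ground states at $f_*$. We claim that $Y=\mathbb R$, in which case we say that the state slides. This is a variant of Mather's criterion [8].

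Take limits of effective potentials along the two sequences of fluxes. This gives solutions $v$ and $\tilde v$ of Eq. (4) at $f_*$. From every point, $v$ has an orbit with $x_{j+q}\ge x_j+2\pi p$ for all $j$, and $\tilde v$ has one with the opposite inequality. If these orbits start in a gap $(y_-,y_+)$ of $Y$, then $x_{lq}-2\pi lp$ tends to $y_+$ for the first and to $y_-$ for the second.

By Eq. (4), $\Delta=v-\tilde v$ is nonincreasing along orbits of $v$ and nondecreasing along orbits of $\tilde v$. Hence $\Delta(y_-)\ge\Delta\ge\Delta(y_+)$ in each gap. Almost everywhere on $Y$, both potentials have derivative $-s_1$. Since $\Delta$ is Lipschitz and periodic, it must be constant. The two potentials then have the same $G$, and each point of a gap has two different orbits. This is impossible, so there is no gap.

For $J_t>2/3$ sliding has been excluded above. For smaller $J_t$, let $Z$ be the set of $(f,J_t)$ at which the state $p/q$ is a sliding ground state. It is closed in the half-plane $J_t>0$, and we show that it is countable. It contains no point with $f=0$, where $\alpha_j=0$. It contains none with $f=1/2$, where minimizing over period two gives $\alpha_j=\pm(-1)^j\arctan(2/J_t)$.

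For $0<f<1/2$, put $z_j=e^{ix_j/2}$ and $\zeta=e^{i\pi f}$. Then $z_{j+q}=(-1)^pz_j$, and Eq. (2) reads

$$\frac{z_{j+1}}{\zeta z_j}-\frac{\zeta z_j}{z_{j+1}}-\frac{z_j}{\zeta z_{j-1}}+\frac{\zeta z_{j-1}}{z_j}=J_t(z_j^2-z_j^{-2}).\tag{9}$$

On $Z$ this system has infinitely many solutions. An infinite algebraic subset of $(\mathbb C\setminus0)^q$ is not compact, so there are complex solutions with $R=\max_j|z_j|^{\pm1}\to\infty$. Along a subsequence, $z_j/R\to a_j$ and $1/(Rz_j)\to b_j$. These limits are not all zero, and $a_jb_j=0$. Dividing Eq. (9) by $R^2$ gives

$$J_ta_j+\zeta b_{j+1}+\zeta^{-1}b_{j-1}=0\quad(a_j\ne0),\qquad J_tb_j+\zeta^{-1}a_{j+1}+\zeta a_{j-1}=0\quad(b_j\ne0).$$

Take a maximal run of sites on which $a$ and $b$ are alternately nonzero. Call the nonzero values $g_j$, and put $g_j=0$ outside the run. At its interior sites, eliminating the neighbors gives

$$g_{j+2}+g_{j-2}=\tau g_j,\qquad\tau=J_t^2-2\cos2\pi f.$$

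If the run is $1,\dots,L$, then $L\ge2$, and $g_j/g_2$ is real for even $j$. For even $L$, the last two equations give $J_t^2g_L=\zeta^{\pm2}g_L+g_{L-2}$, which is impossible because $\zeta^2$ is not real. For odd $L$, the condition $g_0=g_{L+1}=0$ forces $\tau=2\cos k$ with $k/\pi$ rational. Periodicity forces the same for an infinite run. Thus $Z$ lies on countably many arcs

$$J_t=(2\cos2\pi f+2\cos k)^{1/2},\tag{10}$$

each of which extends to $f=0$.

On each arc we use analytic continuation, as in Refs. [11]. Suppose that $Z$ accumulates at a point $f_0$ of the arc. The Hessian of the periodic chain there is nonnegative with negative couplings, so a null vector has no zero entry. The Hessian with $x_0$ held fixed is therefore positive definite. The implicit function theorem solves Eq. (2) at sites $1,\dots,q-1$, with $x_q=x_0+2\pi p$, analytically in $x_0$ and in $f$ along the arc.

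At nearby points of $Z$ these solutions are the ground states. There Eq. (2) holds at site 0 as well, and $\oint s_1\,dx_0=0$ because $dv/dx_0=-s_1$. By analyticity both identities hold for all $f$ near $f_0$. The solutions then define an increasing circle diffeomorphism $g:x_0\mapsto x_1$ and a periodic function $v$ with $dv/dx_0=-s_1$. We have

$$\partial_y[H(x,y)+v(y)]=W'(y-x)-W'(y-g^{-1}(y)),$$

which has the sign of $y-g(x)$. Hence $v$ solves Eq. (4) for $H$, and the solutions are ground states. The accumulation points of $Z$ are thus both open and closed in the arc. They cannot include $f=0$, so there are none. This proves (A).

We next take $J_t\ge1$ and $\Omega$ irrational, and derive the convexity on which (B) rests. The phases $|\alpha_j|$ need not stay below $\pi/2$ for this purpose. We show instead that a rung beyond $\pi/2$ is stabilized by each of its neighbors separately. Note that $x_{j-1}<x_j$ and $x_{j+1}-x_{j-1}<2\pi$. Also $\alpha_j\ne\pi$, since the diagonal Hessian entry $(\cos u_j+\cos u_{j+1})/2+J_t\cos\alpha_j$ must be positive.

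Let $x_0=\alpha=\pi/2+\epsilon$ with $0\le\epsilon<\pi/2$; negative phases follow by reflection. One application of Eq. (8) gives $\kappa\le3J_t/8$. With $\sigma=u_1-u_0=\pi-\alpha-d_1/2$, Eqs. (2) and (7) give

$$\sin\alpha\le\tfrac38d_1+2\sin(d_1/2),\qquad\sin\alpha\le2\sin(\sigma/2).\tag{11}$$

So $\theta=\pi-\alpha$ satisfies $\theta\ge2\arcsin(\frac12\sin\theta)+\frac4{11}\sin\theta$. The right side is concave on $[0,\pi/2]$, vanishes at 0, and exceeds $\theta$ at $\theta=\pi/2-0.19$. Therefore $\epsilon<0.19$ and $\sin\alpha>0.982$. Equation (11) now gives $d_1>0.725$ and

$$1.026<\sigma<1.21-\epsilon.\tag{12}$$

Put $\bar u=\max(|u_0|,|u_1|)$, $E=J_t\epsilon$ and $S=1.21-E$. Equation (2) says that $\sin\bar u-\sin(\bar u-\sigma)>0.982J_t$. Replacing $\sigma$ by $S$ lowers the left side by at most $(J_t-1)\epsilon$, so

$$\sin\bar u-\sin(\bar u-S)>0.982.\tag{13}$$

This implies $S>1.026$, or $E<0.184$. If $\bar u\ge\pi/2-5E$, the left side of Eq. (13) is at most $\cos5E+\sin(4E-0.36)$. This function is concave on $[0,0.184]$. At $E=0.172$ its value is below $0.975$ and its slope is below $0.003$ in modulus. That contradicts Eq. (13), so $\bar u<\pi/2-5E$.

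To bound the neighboring phases, note from Eq. (2) that

$$x_{j+1}+x_{j-1}\ge2x_j+2\sin x_j\qquad\text{if }0<x_j<\pi.$$

Suppose $x_{-1}>0$. Then $\alpha>x_{-1}+2\sin x_{-1}$, so $x_{-1}<0.62$. The same inequality one site further back gives $x_{-2}<0.34\,x_{-1}$. Hence $\alpha>1.66\,x_{-1}+2\sin x_{-1}$. This yields first $x_{-1}<0.493$ and then $x_{-1}<0.28\,\alpha$, a bound that is trivial if $x_{-1}\le0$. Since $x_1+x_{-1}=2\alpha+2\sigma$, Eq. (12) gives

$$-1.53+1.72\,\epsilon<x_1-2\pi<x_{-1}<0.5.$$

As $\epsilon<0.184$, both neighbors have $|\alpha_{\pm1}|<\pi/2-1.94\,\epsilon$.

For the two rungs of any plaquette, taken in either order, write $\epsilon=|\alpha|-\pi/2$ and $\epsilon'=|\alpha'|-\pi/2$. We have shown that

$$J_t\epsilon\le0.184,\quad\epsilon'+1.94\,\epsilon\le0,\quad|u|+5J_t\epsilon\le\frac\pi2,\quad|u|\le u_a,\quad\epsilon+\epsilon'\le-c.\tag{14}$$

The last inequality follows from $\epsilon+\epsilon'<0$ and compactness of the set of ground states. For fixed vortex number, Eq. (14) defines a compact *convex* set of pairs $(\alpha,\alpha')$.

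On this set the plaquette energy $-2\cos u-J_t\cos\alpha-J_t\cos\alpha'$ is strictly convex. Its Hessian is

$$\begin{pmatrix}B+V&-B\\-B&B+V'\end{pmatrix},\qquad B=\tfrac12\cos u,\quad V=J_t\cos\alpha,\quad V'=J_t\cos\alpha'.\tag{15}$$

If $\epsilon,\epsilon'\le0$, then $V$ and $V'$ are nonnegative and not both zero. If $\epsilon>0$, then $V\ge-E$, $V'\ge1.89E$ and $B\ge2.15E$, and positivity follows from $1.15\times4.04>2.15^2$. By compactness the matrix is bounded below by some $\mu>0$.

Summing over alternate plaquettes shows that the Hessian of the whole chain is at least $\mu$. The same holds along the segment joining two ground states with equal vortex numbers. A bounded tridiagonal matrix bounded below by $\mu$ has an exponentially decaying inverse [12], so it is invertible on bounded sequences. A ground state is therefore determined by its vortex numbers.

Choose the origin of $\theta$ at the jump of $\varphi$ over $-\pi$. The vortex numbers are then

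$$n_j=\lfloor\theta+j\omega\rfloor-\lfloor\theta+(j-1)\omega\rfloor\tag{16}$$

or their left limits in $\theta$, with $\omega=\Omega$. There are no nonrecurrent ground states, since one of them would share its vortex numbers with one of the pair enclosing it.

The states $x^\pm_j=\varphi(j\omega\pm0)$ have vortex sequences $n^\pm$ that differ only by moving one vortex between plaquettes 0 and 1. Put $\delta_j=x_j^+-x_j^->0$, $\Delta_j=s_j^+-s_j^-$ and $Q_j=\Delta_j\delta_j$. Let $B_j$ and $V_j$ be the entries of Eq. (15) averaged along the segment between the two states. Then $\Delta_{j+1}-\Delta_j=V_j\delta_j$ for $j\ge1$, and $\Delta_j=B_j(\delta_j-\delta_{j-1})$ for $j\ge2$. For $j\ge1$ it follows that

$$Q_{j+2}-Q_j=V_j\delta_j^2+V_{j+1}\delta_{j+1}^2+\sum_{i=j+1}^{j+2}B_i(\delta_i-\delta_{i-1})^2\ge\mu(\delta_j^2+\delta_{j+1}^2).$$

Since $Q_j$ is bounded, $\sum\delta_j^2$ converges and $Q_j\to0$. Hence $Q_j<0$, and so $\Delta_j<0$, for all $j\ge1$. The same argument to the left gives $\Delta_j>0$ for $j\le0$. Consequently

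$$-\sum_jj\,\Delta_j>0.\tag{17}$$

As we now show, Eq. (17) says that the mean leg current increases with the vortex density. Fix $f_0$ with $\omega_0=\Omega(f_0)$ irrational; constants may now depend on $f_0$. Call a vortex sequence admissible if each of its windows of length $2N+1$ occurs in a ground state at $f_0$. For $\omega$ near $\omega_0$, the sequences of Eq. (16) are admissible.

Given an admissible sequence, assign to each site the central phase of a ground state with the same window. The map from ground states to their vortex sequences is a continuous bijection of compact sets, so its inverse is continuous. For large $N$ our assignment therefore solves Eq. (2) with uniformly small error, and nearby the Hessian is at least $\mu/2$. The implicit function theorem on bounded sequences gives a unique nearby solution $\alpha(n,f)$, smooth in $f$ near $f_0$. By the decay of the inverse Hessian, changing $n$ outside $|j|\le L$ changes $\alpha_0$ by $O(e^{-cL})$.

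As $(f,\omega)\to(f_0,\omega_0)$, minimal configurations approach the ground states uniformly on windows. The recurrent ones thus obey Eq. (16) and coincide with $\alpha(n,f)$. Writing $\langle\cdot\rangle$ for the average over $\theta$, and using Eq. (2) to differentiate, we obtain near $(f_0,\omega_0)$

$$\beta_f(\omega)=\langle H\rangle,\qquad\partial_f\beta_f(\omega)=-2\pi\langle s_0\rangle.\tag{18}$$

Let $\Phi(n)$ be either $H$ or $s_0$, and write $\Phi=\sum_L\Phi_L$, where $\Phi_L=O(e^{-cL})$ depends only on $n_j$ with $|j|\le L$. The jumps of $\Phi_L$ lie at $\theta=-k\omega$ with $|k|\le L+1$. So $\langle\Phi_L\rangle$ is continuous and piecewise linear in $\omega$, with slope $O(L^2e^{-cL})$ and corners only at fractions of denominator at most $2L+1$. Summing, we find at irrational $\omega$

$$\partial_\omega\langle\Phi\rangle=-\sum_jj\,[\Phi(n^+_{j+\cdot})-\Phi(n^-_{j+\cdot})].\tag{19}$$

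Moreover, this derivative changes by only $O(e^{-cM})$ between two irrationals that no fraction of denominator at most $M$ separates.

For $\Phi=s_0$, the right side of Eq. (19) is continuous at $(f_0,\omega_0)$, and it is positive there by Eq. (17). Integrating Eq. (18) over the flux gives

$$\partial_\omega\beta_{f'}(\omega)-\partial_\omega\beta_f(\omega)\le-c\,(f'-f)\tag{20}$$

for $f<f'$ near $f_0$ and irrational $\omega$ near $\omega_0$. Since $\partial_\omega\beta_{f_0}(\omega_0)=0$, the function $\Omega$ crosses the level $\omega_0$ strictly upward at $f_0$. A continuous function that does so at every point where its value is irrational is nondecreasing.

Now let $f$ and $f'$ near $f_0$ have irrational densities $\omega$ and $\omega'$, not separated by a fraction of denominator at most $M$. Both $\partial_\omega\beta_f(\omega)$ and $\partial_\omega\beta_{f'}(\omega')$ vanish, so Eq. (20) gives $|f-f'|\le Ce^{-cM}$. For every $M$, the incommensurate fluxes near $f_0$ are thus covered by $O(M^2)$ intervals of length $Ce^{-cM}$. They have Hausdorff dimension zero, and countably many such neighborhoods cover all incommensurate fluxes. This proves (B).

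We come finally to positive temperature, with $J_t$ arbitrary. The low temperature limit of the Gibbs state of convex chains is treated in Ref. [13], but $\Xi$ requires control of the next two eigenvalues. For these we use the classical method of total positivity on the circle [14]. The cusps of $w$ obstruct its direct application to $P$, so we apply it to $P^2$.

The function $\Gamma$ is a positive mixture of translates of $e^{K\cos t}$. Hence $|\Gamma'|\le K\Gamma$, $|\Gamma''|\le CK^2\Gamma$ and $(\ln\Gamma)''\ge-K$. The expansion of $I_0$ shows that on the safe interval $|t|\le2u_b$,

$$\gamma(t)\equiv\Big(-\frac{\Gamma'}{K\Gamma},\frac{\Gamma''}{K^2\Gamma}\Big)\to\big(\sin(t/2),\sin^2(t/2)\big)\quad\text{in }C^2.\tag{21}$$

Write $P^2(x,z)=F(x,z)e^{KJ_t\cos z}$. Let $\nu$ be the distribution of the intermediate phase $y$, given $x$ and $z$. Its logarithmic density has second derivative at least $-CK$, so its density is at most $CK^{1/2}$. By Eq. (5) and Laplace's method, both bonds are safe except with probability $O(e^{-cK})$, uniformly in $x$, $z$ and $f$.

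Put $\gamma_x=\gamma(y-x-2\pi f)$ and $\gamma_z=\gamma(y-z+2\pi f)$. Differentiating under the integral gives

$$\det[\partial_x^a\partial_z^bF]_{a,b=0}^2=K^6F^3\det{\rm Cov}_\nu(\gamma_x,\gamma_z).\tag{22}$$

Up to a positive factor, the last determinant is the mean product of the signed areas of the two triangles formed by $\gamma_x$ and $\gamma_z$ at three independent values of $y$. For safe values, Eq. (21) shows that both areas have the sign of the cyclic order of the three points. Each is at least $c$ times the product of their mutual distances. The determinant therefore exceeds $cK^{-3}-Ce^{-cK}$, which is positive for large $K$.

By Eq. (22), the closed curve $z\mapsto(\partial_xF,\partial_x^2F)/F$ has nonvanishing curvature. After rescaling, its tangent is the first column of the covariance matrix. We find its turning number by three deformations, each of which keeps the determinant positive:

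1. Move $\nu$ linearly to its normalized restriction to the safe set.
2. Bend the arc $\gamma$, through counterclockwise strictly convex arcs, into $(\cos t,\sin t)$.
3. Move the measure linearly to the uniform measure on the circle.

The final matrix is half the rotation through $z-x-4\pi f$. The turning number is thus one, and the curve is strictly convex. The same holds with $x$ and $z$ interchanged.

Consequently $\det[\partial_x^aF(x,z_k)]\ne0$ for distinct $z_1,z_2,z_3$. So the curve $x\mapsto(F(x,z_2),F(x,z_3))/F(x,z_1)$ has nonvanishing curvature. Let the $z_k$ merge, using divided differences as coordinates. This shows that the curve also turns once, and hence is strictly convex. Therefore

$$\det[F(x_i,z_k)]_{i,k=1}^3>0\tag{23}$$

for counterclockwise triples of distinct points, the sign being fixed by Eq. (22).

The action of $P^2$ on antisymmetric functions of three variables thus has a positive kernel. By Jentzsch's extension of the Perron–Frobenius theorem [15], its leading eigenvalue $(\lambda_0\lambda_1\lambda_2)^2$ is simple and strictly dominant, with a positive eigenfunction. In particular $|\lambda_2|>|\lambda_3|$. Let $\psi_0>0$ be the leading eigenfunction of $P$, and let $\phi_1,\phi_2$ be a real basis of the invariant plane of $\lambda_1,\lambda_2$. Positivity of $\psi_0\wedge\phi_1\wedge\phi_2$ means that

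$$\chi(x)=(\phi_1(x),\phi_2(x))/\psi_0(x)$$

traces a strictly convex closed curve.

The product $\lambda_1\lambda_2$ is real and nonzero. It is positive, by continuation to $J_t=0$, where the eigenvalues are $2\pi I_n(K)^2e^{2\pi inf}$. Thus $\Xi$ is continuous. The ratio $(\lambda_1+\lambda_2)/2\sqrt{\lambda_1\lambda_2}$ is real analytic in $f$, and it equals $\cos2\pi\Xi$ wherever $0<\Xi<1/2$. A plateau in this range would make the ratio constant for all $f$, contradicting the reality of the spectrum at $f=0$. This is the first part of (C).

For the limit we need the bound, uniform in $f$ and large $K$,

$$\lambda_1\lambda_2\ge c\,\lambda_0^2.\tag{24}$$

Set $\tilde P(x,y)=Ke^{K[e+v(x)-v(y)]}P(x,y)$, which has the same eigenvalue ratios as $P$. This kernel is comparable to $K^{1/2}e^{-KD(x,y)}$ on safe bonds, and is exponentially small on the others. Almost everywhere, $\partial_xD=W'(G(x)-x)-W'(y-x)$. Equation (6) then gives $D(x,y)\ge c(x-x_y)^2$, where $x_y$ is the point at which $G$ passes $y$. Hence $\int\tilde P\,dx\le C$, and the leading eigenvalue of $\tilde P$ is at most $C$.

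For a lower bound, follow a ground state $x_j$. Near $x_j$ the function $v$ lies below a tangent parabola because $v''\le1/2$. It lies above another because $x_j$ minimizes $H(x_{j-1},\cdot)+v$. So $D=O(1/K)$ within $O(K^{-1/2})$ of $(x_j,x_{j+1})$, and $\tilde P^2\ge cK^{1/2}$ within that distance of $(x_j,x_{j+2})$.

For such endpoints $\nu$ concentrates exponentially near $x_{j+1}$, which is the unique intermediate minimizer because $G$ is injective. The concentration is uniform by compactness. Near $x_{j+1}$ the first components of $\gamma_x$ and $\gamma_z$ have slopes at least $c$, and the density bound makes the variance of $y$ at least $c/K$. Therefore $\partial_x\partial_z\ln F\ge cK$.

Place three windows of width $K^{-1/2}$ near each $x_j$, spaced by $LK^{-1/2}$. In Eq. (23), each transposition is then smaller than the diagonal term by a factor $e^{-c(L-1)^2}$. For a large fixed $L$, the determinant is at least half the diagonal term. Integrating through successive windows shows that the product of the three leading eigenvalues of $\tilde P$ is at least $c$. This proves Eq. (24).

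Now take any sequences $K\to\infty$ and $f_K\to f$; we pass to subsequences without comment. After normalization, the 1-Lipschitz functions $-K^{-1}\ln\psi_0$ converge to an effective potential at $f$. The Markov kernels $P(x,y)\psi_0(y)/\lambda_0\psi_0(x)$ therefore concentrate on the corresponding set $G(x)$, also when the initial point merely tends to $x$. They send $\chi$ to $A\chi$, where the $2\times2$ matrix $A$ has eigenvalues $\lambda_{1,2}/\lambda_0$.

The convex hull $\mathcal C$ of $\chi$ thus satisfies $A\mathcal C\subset\mathcal C$. It contains the origin, which is the stationary mean of $\chi$. Choose $\phi_1,\phi_2$ so that $\chi$ runs counterclockwise and $\mathcal C$ lies between concentric discs of radii 1 and 2, as John's ellipse permits. Then $\mathcal C$ and $A$ converge. We keep the same letters for the limits, and $\det A>0$ by Eq. (24).

Label the points of the unrolled boundary of $\mathcal C$ by their polar angle about an interior point $o$. The polar angles of $\chi(x)$ are increasing in $x$, so they converge to a nondecreasing function $\Theta$ with $\Theta(x+2\pi)=\Theta(x)+2\pi$. Let $X$ be the set of points whose forward orbit is unique and consists of continuity points of $\Theta$. Its complement is countable, and the limiting curve satisfies

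$$A\chi(x)=\chi(G(x)),\qquad x\in X.\tag{25}$$

Let $\tilde A$ be a lift of the action of $A$ on directions. Its mean advance per step is $\pm2\pi\lim\Xi$ modulo $2\pi$. Let $\vartheta_{o'}(b)$ be the unwrapped direction from an interior point $o'$ to a boundary point $b$. It is continuous in $o'$ and differs from the label of $b$ by less than $\pi$. Whenever $A$ maps $b$ to the boundary, define a lift $\hat Ab$ of its image by

$$\vartheta_{Ao'}(\hat Ab)=\tilde A\,\vartheta_{o'}(b).$$

By continuity, $\hat Ab$ does not depend on $o'$. The map $\hat A$ is increasing and commutes with the shift by $2\pi$. Iterating with $o'=o,Ao,A^2o,\dots$ shows that its orbits have the same mean advance as those of $\tilde A$.

Suppose first that $\chi$ is not constant on $X$. By Eq. (25), the nondecreasing functions $\hat A\circ\Theta$ and $\Theta\circ G$ agree modulo $2\pi$. Take two points less than a period apart at which $\chi$ differs. The increments of both functions between them lie in $(0,2\pi)$, and so are equal. Any two points can be linked through such pairs, so the functions differ by a constant multiple of $2\pi$. Iteration gives $\lim\Xi=\pm\Omega$ modulo 1. Both numbers lie in $[0,1/2]$, so they are equal.

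Suppose instead that $\chi=b_*$ on $X$. Then $Ab_*=b_*$, so $\lim\Xi=0$, and $\Theta$ has a single jump $x_*$ per period. Choose points $x_K$ at which the approximating curves tend to a boundary point $b\ne b_*$. Necessarily $x_K\to x_*$ modulo $2\pi$. The averages of the curves after one Markov step from $x_K$ tend to $Ab\ne b_*$. This is possible only if $x_*\in G(x_*)$ modulo $2\pi$, and then $\Omega=0$ as well. Since the sequences were arbitrary and $\Omega$ is continuous, the convergence is uniform. This completes the proof of (C).

In conclusion, the ladder with $J_t\ge1$ has a monotone and complete devil's staircase, with a step at every rational density and an incommensurate set of dimension zero. The identification of $\Xi$ with the vortex density in Ref. [2] is exact at every coupling as $T\to0$. The loss of high order steps reported there does not occur in the ground state, and can only reflect finite temperature or resolution. We have not proved monotonicity or completeness for $J_t<1$, although numerical work places the onset of completeness near $0.5$ [2]. Nor have we shown that the countable exceptional set in (A) is empty.
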